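\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the metric fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Karlsson's theorem that every distance preserving
self-map of a metric space with a weak conical bicombing has an invariant
metric functional. The argument consists of one elementary estimate and one
passage to the limit. It needs no completion of the space, no other fixed
point theorem and no change of base point. Only the geodesics issuing from
a single point are used, so the theorem extends to metrically star-shaped
spaces.
\end{abstract}

\section{Introduction}

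By Banach's principle, a strict contraction of a complete metric space has
a fixed point. When the Lipschitz constant is $1$, much less is true.
Browder, G\"ohde and Kirk \cite{Br65,Go65,Ki65} obtained fixed points in
1965 for such maps of closed bounded convex sets in uniformly convex Banach
spaces. In 1981 Alspach \cite{Al81} found a weakly compact convex subset
of $L^{1}$ with a distance preserving self-map that fixes no point.
Karlsson \cite{K24} showed that for distance preserving maps the missing
point can be recovered in a compactification, under a mild convexity
assumption on the space. His theorem covers convex sets in normed spaces,
CAT(0)-spaces and injective spaces, and one of its consequences is a mean
ergodic theorem valid in every Banach space.

The aim of this note is to give a simpler proof of that theorem in its full
generality.

Throughout, $(X,d)$ is a metric space with a base point $x_{0}$. A map is
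\emph{nonexpansive} if it does not increase distances, and an
\emph{isometric embedding} if it preserves them. An \emph{isometry} is a
surjective isometric embedding. The \emph{minimal displacement} of
$T:X\rightarrow X$ is
\[
d_{T}=\inf_{x\in X}d(x,Tx).
\]
To a point $y\in X$ one associates the function
\[
h_{y}(x)=d(x,y)-d(x_{0},y).
\]
The closure of $\{h_{y}:y\in X\}$ under pointwise convergence is the
\emph{metric compactification} $\overline{X}$, and its members are the
\emph{metric functionals}. An isometry $T$ acts on $\overline{X}$ by
$(Th)(x)=h(T^{-1}x)-h(T^{-1}x_{0})$.

A \emph{weak conical bicombing} assigns to each pair $x,y\in X$ a constant
speed geodesic $\sigma_{xy}:[0,1]\rightarrow X$ from $x$ to $y$, in such a
way that
\[
d(\sigma_{xy}(t),\sigma_{xz}(t))\leq t\,d(y,z)
\qquad(x,y,z\in X,\ 0\leq t\leq1).
\]

\begin{thm}[Karlsson \cite{K24}]\label{thm:main}
Suppose that $X$ has a weak conical bicombing and that $T:X\rightarrow X$
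is an isometric embedding. Then some $h\in\overline{X}$ satisfies
\[
h(Tx)=h(x)-d_{T}\qquad\text{for all }x\in X.
\]
If this $h$ equals $h_{y}$ for a point $y\in X$, then $Ty=y$. If $T$ is an
isometry, then $Th=h$.
\end{thm}

A metric functional satisfying the displayed equation is called
\emph{invariant}. The case $d_{T}=0$ goes back to Gromov \cite{Gr81}, see
also \cite{K21}. For nonexpansive maps of complete star-shaped spaces,
Gaubert and Vigeral \cite{GV12} proved the inequality
$h(Tx)\leq h(x)-d_{T}$. Their result was preceded by a version with linear
functionals, due to Kohlberg and Neyman \cite{KoN81}, and by a version along
a single orbit \cite{K01}.

\paragraph*{\textsc{The earlier proof}}

The only previous proof known to us is Karlsson's, which we describe
following Section 3 of the arXiv version of \cite{K24}. A first lemma
identifies $\overline{X}$ with the compactification of the completion of
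$X$. On the completion, Banach's principle gives a fixed point of the
composition of $T$ with a contraction towards $x_{0}$. A second lemma
locates this fixed point by means of an invariant ball. Two separate
estimates and a limit then produce a metric functional with
\[
d_{T}\leq h(x)-h(Tx)\leq d(x_{0},Tx_{0}).
\]
To close the gap, the construction is repeated at base points whose
displacement tends to $d_{T}$, and compactness is applied a second time.

\paragraph*{\textsc{The present proof}}

We find points $y$ that lie almost between $Ty$ and any given point. This
says that the triangle inequality for $Tx,y,Ty$ is almost an equality, that
is,
\[
h_{y}(x)-h_{y}(Tx)\approx d(y,Ty).
\]
The right side does not involve $x$, so in the limit $h-h\circ T$ is a
constant. This constant need not be estimated. It is at least $d_{T}$ because
it is a limit of displacements, and at most $d_{T}$ because $h$ is
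nonexpansive. This observation replaces the invariant ball, the moving base
point and the second limit. Since the points $y$ are only asked to satisfy
an inequality, they can be taken in $X$ itself, and the completion and
Banach's principle drop out as well.

The device of composing $T$ with a contraction towards a point is classical,
and its use for this kind of problem is taken from \cite{KoN81,GV12}.
Lemma \ref{lem:between} below is a form of the estimate in those papers,
stated for almost fixed points. The quantity $d(y,Ty)$ also occurs in
intermediate steps of \cite{GV12,K24}, where it is bounded below by $d_{T}$
and, in \cite{K24}, above by $d(x_{0},Tx_{0})$. Our contribution is to keep
it on both sides and to determine its value only after the limit.

\paragraph*{\textsc{Star-shaped spaces}}

Following \cite{GV12}, call $X$ \emph{metrically star-shaped} if geodesics
$\sigma_{xy}$ as above are given for just one starting point $x$, the
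\emph{center}. For example, a nonconvex star-shaped subset of a Hilbert space
has this property, although with the induced metric it is not even geodesic.
The earlier proof uses the bicombing at a varying base point. Ours does not,
and so it gives more:

\begin{cor}\label{cor:star}
The conclusions of Theorem \ref{thm:main} hold for every isometric embedding
of a metrically star-shaped space into itself.
\end{cor}

The last section, which is not needed for Theorem \ref{thm:main}, also shows
exactly when an invariant metric functional exists in an arbitrary metric
space.

\section{Metric preliminaries}

We abbreviate $|x|=d(x_{0},x)$. Each $h_{y}$ is nonexpansive and vanishes at
$x_{0}$, and both properties pass to pointwise limits. Hence $\overline{X}$
is a closed subset of $\prod_{x\in X}[-|x|,|x|]$ and is compact by
Tychonoff's theorem. This is the only outside result that we use. Since metric
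functionals are nonexpansive,
\begin{equation}\label{eq:lip}
h(x)-h(Tx)\leq d(x,Tx)\qquad(h\in\overline{X},\ x\in X).
\end{equation}

\section{Proof of the metric fixed point theorem}\label{sec:proof}

For $0<\epsilon<1$ define $r=r_{\epsilon}:X\rightarrow X$ by
$rx=\sigma_{x_{0}x}(1-\epsilon)$. The bicombing enters only through the two
properties
\begin{equation}\label{eq:r}
d(rx,rw)\leq(1-\epsilon)\,d(x,w),\qquad d(x,rx)=\epsilon|x|.
\end{equation}

\begin{lem}\label{lem:between}
Let $T:X\rightarrow X$ be nonexpansive and $0<\epsilon<1$. There is a point
$y=y_{\epsilon}\in X$ such that for all $x\in X$
\[
d(x,y)+d(y,Ty)\leq d(x,Ty)+2\epsilon(|x|+1).
\]
\end{lem}

\begin{proof}
For any $x,w\in X$, the triangle inequality and (\ref{eq:r}) give
\[
d(x,rw)\leq\epsilon|x|+(1-\epsilon)\,d(x,w),\qquad
d(rw,w)=\epsilon|w|\leq\epsilon|x|+\epsilon\,d(x,w).
\]
Adding these,
\begin{equation}\label{eq:between}
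d(x,rw)+d(rw,w)\leq d(x,w)+2\epsilon|x|.
\end{equation}
Each step in an orbit of $r\circ T$ is at most $1-\epsilon$ times as long as
the one before, so the orbit contains a point $y$ with
$d(y,rTy)\leq\epsilon$. Put $w=Ty$ in (\ref{eq:between}) and replace $rTy$
by $y$. This changes each term on the left by at most $\epsilon$.
\end{proof}

Now let $T$ be an isometric embedding, let $x\in X$ and write
$y=y_{\epsilon}$. By the triangle inequality and the lemma applied at $Tx$,
\[
d(Tx,Ty)\leq d(Tx,y)+d(y,Ty)\leq d(Tx,Ty)+2\epsilon(|Tx|+1).
\]
Subtracting $d(Tx,Ty)=d(x,y)$ we get
\begin{equation}\label{eq:main}
0\leq d(y,Ty)-\bigl(h_{y}(x)-h_{y}(Tx)\bigr)\leq2\epsilon(|Tx|+1).
\end{equation}
By compactness, $h_{y_{\epsilon}}$ converges to some $h\in\overline{X}$ along
a subnet of $\epsilon\rightarrow0$. Along this subnet (\ref{eq:main}) gives
\[
h(x)-h(Tx)=\lim d(y_{\epsilon},Ty_{\epsilon})\qquad\text{for every }x\in X.
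\]
The right side is a number $c\geq d_{T}$ that does not depend on $x$. By
(\ref{eq:lip}), $c\leq d(x,Tx)$ for every $x$. Hence $c=d_{T}$, and $h$ is
invariant.

The two remaining assertions are immediate, as in \cite{K24}. If $h=h_{y}$
for some $y\in X$, invariance at $x=y$ reads $d(Ty,y)=-d_{T}\leq0$, so
$Ty=y$. If $T$ is an isometry, then $h(T^{-1}x)=h(x)+d_{T}$ for all $x$, so
$(Th)(x)=h(x)-h(x_{0})=h(x)$. This completes the proof of Theorem
\ref{thm:main}.

\section{Some remarks on star-shaped and general metric spaces}

\textbf{\textsc{Star-shaped spaces.}}
The maps $r$ exist as soon as $X$ is metrically star-shaped with center
$x_{0}$. The differences $h_{y}(x)-h_{y}(Tx)$ do not depend on the base point
used to normalize $h_{y}$, so that point need not be the center. Thus Section
\ref{sec:proof} also proves Corollary \ref{cor:star}.

The argument shows that \emph{every} limit point of $h_{y_{\epsilon}}$ as
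$\epsilon\rightarrow0$ is invariant. When $X$ is complete, Gaubert and Vigeral
work with the fixed point $z_{\epsilon}$ of $T\circ r$. Then $rz_{\epsilon}$
is fixed by $r\circ T$ and can serve as $y_{\epsilon}$. Since
$|rw|=|w|-d(rw,w)$, inequality (\ref{eq:between}) and the triangle inequality
give $0\leq h_{rw}(x)-h_{w}(x)\leq2\epsilon|x|$. Therefore
$h_{z_{\epsilon}}$ and $h_{y_{\epsilon}}$ have the same limit points. So for
an isometric embedding the functional constructed in \cite{GV12} is, up to
their sign convention, already invariant.

\medskip
\noindent\textbf{\textsc{General metric spaces.}}
The \emph{translation number} $\tau_{T}=\lim_{n}d(x,T^{n}x)/n$ exists by
subadditivity, is independent of $x$, and is at most $d_{T}$. It is noted in
\cite{K24} that an invariant metric functional forces $\tau_{T}=d_{T}$. The
converse needs no convexity at all.

\begin{prop}
An isometric embedding $T$ of an arbitrary metric space into itself has an
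invariant metric functional if and only if $\tau_{T}=d_{T}$.
\end{prop}

\begin{proof}
If $h$ is invariant, then $d(x,T^{n}x)\geq h(x)-h(T^{n}x)=nd_{T}$, so
$\tau_{T}=d_{T}$.

Conversely, assume $\tau_{T}=d_{T}$. Let $F\subset X$ be a set of $m\geq1$
points and let $\epsilon>0$. Choose $p$ with $d(p,Tp)\leq d_{T}+\epsilon$ and
put $p_{n}=T^{n}p$. For $n\geq1$,
\[
a_{n}(x):=h_{p_{n}}(x)-h_{p_{n}}(Tx)=d(x,p_{n})-d(x,p_{n-1})
\leq d_{T}+\epsilon.
\]
By telescoping, the Ces\`aro means of $a_{n}(x)$ tend to $\tau_{T}=d_{T}$.
So the Ces\`aro means of $\sum_{x\in F}(d_{T}+\epsilon-a_{n}(x))$ tend to
$m\epsilon$, and for some $n$ this sum is at most $(m+1)\epsilon$. Its terms
are nonnegative, hence $|a_{n}(x)-d_{T}|\leq m\epsilon$ for all $x\in F$.
As $\epsilon$ is arbitrary, the closed sets
\[
\{h\in\overline{X}:|h(x)-h(Tx)-d_{T}|\leq\eta\}\qquad(x\in X,\ \eta>0)
\]
have the finite intersection property. By compactness they have a common
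element, which is invariant.
\end{proof}

\end{document}
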